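\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}

\title{\bf Efficient Use of Censored Subjects in Longitudinal Models With Terminal Event and Time-varying Covariates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Longitudinal models that condition on the time of a terminal event are usually fitted to complete cases when covariates vary over time. We determine how much information the censored subjects contain. The mean is parametric, the errors are Gaussian, and the joint law of event time, censoring time, visit times and covariates is unrestricted. We express the efficiency bound through the entire functions that vanish on a subject's curve of possible mean vectors. For almost every parameter value, one estimator attains the bound without a survival model or extrapolation of covariates. The gain depends sharply on the shape of the terminal effect. It is positive for exponential, logistic and spline shapes. With continuously distributed visit times, it is zero for every analytic shape that fades faster than exponentially, including the normal kernel. Assuming independent censoring does not improve the bound when the covariate history is rich, even under smoothness restrictions. Finally, for the normal kernel with few observed deaths, $n$ censored subjects cannot deliver the rate $n^{-1/2}$, yet they deliver $n^{-1/2+\zeta}$ for every $\zeta>0$.
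\end{abstract}

\section{Introduction}

Many outcomes recorded in longitudinal studies change markedly as death approaches. Reverse-time models describe this change by aligning subjects at the terminal event (Chan and Wang, 2010; Li et al., 2013; Dempsey and McCullagh, 2018). Kong et al.\ (2018) retained both followup time and residual lifetime in a parametric model. Wang, Nan and Kalbfleisch (2021) allowed the coefficients to be unknown functions of both and admitted time-varying covariates. In all these models the event time is a regressor, and it is missing for every censored subject.

Kong et al.\ (2018) gained efficiency by integrating the missing time against a fitted Cox model. Wang, Nan and Kalbfleisch (2021) gave two reasons why this route is difficult with time-varying covariates. The covariate path would have to be extrapolated past censoring, and the required survival function is undefined for internal covariates. They concluded that one should keep to complete cases, which also removes the need for independent censoring. This leaves open whether the loss of efficiency is unavoidable or only a defect of the likelihood approach.

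In this article we answer that question for models with a parametric mean and Gaussian errors. As the unknown event time varies, the mean vector of a censored subject traces a curve. The subject is informative only through the analytic equations that this curve satisfies. Four results follow from this description.
\begin{enumerate}
\item We obtain the efficiency bound and an estimator that attains it. The estimator uses covariates only while they are observed and needs no smoothness of the nuisance law.
\item Complete case analysis is inefficient for exponential, logistic and spline terminal effects. With continuously distributed visits it is fully efficient for normal kernel, probit and Gompertz effects, and for a generic smooth effect.
\item The same lower bound holds under independent censoring and any fixed order of smoothness, once the covariate history has high enough dimension. So the recommendation to use complete cases is correct for the second group of shapes and incorrect for the first.
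\item Zero information does not make censored subjects useless. For the normal kernel with known error covariance, $n$ of them are worth $o(n)$ observed deaths, but at least $n^{1-\zeta}$ for every $\zeta>0$.
\end{enumerate}

The closest work concerns a scalar response with a censored covariate. Ashner and Garcia (2023) studied the validity of complete case analysis. Lee et al.\ (2024) obtained efficient estimators under conditionally independent censoring when the nuisance laws can be estimated well enough, and Zhang et al.\ (2025) considered informative censoring. Describing an efficient score through functions that are unbiased at every value of a latent variable is an established device (Tsiatis and Ma, 2004; Bonhomme, 2012). The link between such functions and entire functions is in Stefanski (1989), and polynomial corrections are used to fit algebraic surfaces (Kukush et al., 2004). Our task is to decide when these functions exist for longitudinal trajectories, to attain the resulting bound, and to find what is possible when they do not exist. The dichotomy recalls the special role of the logit model in binary panels (Chamberlain, 2010). The third result builds on ideas of Robins and Ritov (1997) and Robins et al.\ (2009).

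Section 2 describes the model and the estimator, and Section 3 states the theorems. Section 4 gives examples and Section 5 discusses limitations. Conditions and proofs are in the Appendix.

\section{Modeling Strategy and Estimating Method}

\subsection{Conditional Model}

A subject has event time $T\le b$, censoring time $C$, visit times $\tau_1<\dots<\tau_m$, and a bounded right-continuous covariate process $X(t)$, which need exist only for $t\le T$. Write $V=(T,\tau_1,\dots,\tau_m,X(\cdot))$ and $\Delta=1(T\le C)$. The record $Z$ consists of $T\wedge C$, $\Delta$, and the visit times and covariate path up to $T\wedge C$. At the $k=k(Z)$ observed visits,
\begin{equation}\label{model}
Y_j=X_j^T\beta_\theta(\tau_j,T-\tau_j)+\varepsilon(\tau_j),\qquad X_j=X(\tau_j),\quad \theta\in\Theta\subset\mathbb R^q .
\end{equation}
Given $(V,C)$, the errors are normal with mean zero and covariance $\Sigma_\theta(Z)$. Thus $Y=(Y_1,\dots,Y_k)^T$ is $N\{\mu_\theta(T,Z),\Sigma_\theta(Z)\}$, with $\mu_\theta$ given by (\ref{model}). We observe $n$ independent copies of $O=(Y,Z)$.

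The law $Q$ of $(V,C)$ is unknown. Censoring, visits and covariates may all depend on $T$. The leading special case is $\beta_\theta(t,s)=\alpha+\eta\gamma(s)$, for which
\begin{equation}\label{shape}
\mu_{\theta,j}(T,Z)=X_j^T\alpha+a_j\gamma(T-\tau_j),\qquad a_j=X_j^T\eta .
\end{equation}
We call $\gamma$ the shape of the terminal effect. It may contain further parameters.

\subsection{Unbiased Functions of a Censored Record}

Fix a record $z$ censored at time $c$. Its \emph{mean curve} is
\[
\Gamma_z=\{\mu_\theta(u,z):c\le u\le b\}\subset\mathbb R^k .
\]
Let $f(\cdot\mid z)$ be the conditional density of $(T-c)/(b-c)$, and let $\mathcal F$ be the class of such densities with values in $[1/K,K]$. The conditional density $p_{\theta,f}(y\mid z)$ of $Y$ is a normal mixture along $\Gamma_z$. For an uncensored record it is a single normal density. A dot denotes differentiation in $\theta$, and $S_{\theta,f}=\dot p_{\theta,f}/p_{\theta,f}$ is the score.

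Let $\cN_{\theta,z}$ consist of the functions $\varphi\in L^2\{p_{\theta,f}(\cdot\mid z)\}$ that have mean zero at every value of $T$ compatible with $z$. This space is the same for all $f\in\mathcal F$. Let $g_{\theta,f}(\cdot,z)$ be the orthogonal projection of $S_{\theta,f}(\cdot,z)$ onto it. For a complete case, $g_{\theta,f}$ is the usual score. At the true values define
\begin{equation}\label{info}
I_D=E(\Delta\,gg^T),\qquad I_C=E\{(1-\Delta)gg^T\},\qquad I=I_D+I_C .
\end{equation}
Complete case maximum likelihood has asymptotic variance $I_D^{-1}$.

For a censored record, the Gauss transform $\Phi(x)=E\varphi(x+\varepsilon)$, with $\varepsilon\sim N(0,\Sigma_\theta)$, is an entire function on $\mathbb C^k$. Lemma \ref{gauss} shows that $\varphi\in\cN_{\theta,z}$ exactly when $\Phi$ vanishes on $\Gamma_z$. We then call $\Phi$ a \emph{relation}. Let $\dot\mu_v$ and $\dot\Sigma_v$ be the derivatives in a direction $v\in\mathbb R^q$. The same lemma gives
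\begin{equation}\label{geom}
v^TI_Cv=E\left[(1-\Delta)\sup_{\Phi}
\frac{\big(E\{\nabla\Phi(\mu)^T\dot\mu_v+\frac12\mathrm{tr}(\dot\Sigma_v\nabla^2\Phi(\mu))\mid Z\}\big)^2}{E(\varphi^2\mid Z)}\right].
\end{equation}
Here $\mu=\mu_\theta(T,Z)$. The supremum is over nonzero relations, and it is zero if there are none.

\subsection{One-step Estimation}

Fix a sequence $f_1,f_2,\dots$ in $\mathcal F$ that is $L^1$-dense whatever the law of $Z$. One choice is the rational-valued members of $\mathcal F$ that are constant on the cells of some partition in a refining sequence of finite partitions generating the $\sigma$-field. Put $n_1=\lceil n^{1/2}\rceil$ and proceed in three steps.
\begin{enumerate}
\item From the first $n_1$ subjects compute a complete case estimate of $\theta$. At that value, let $\widehat f$ maximize their likelihood over $f_1,\dots,f_{n_1}$.
\item From all subjects compute a complete case estimate $\bar\theta$. Set $\widetilde\theta=\bar\theta+n^{-1/2}U$, where $U$ is uniform on $[0,1]^q$ and independent of the data.
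\item With $g_i=g_{\widetilde\theta,\widehat f}(O_i)$, set
\begin{equation}\label{est}
\widehat\theta=\widetilde\theta+\Big(\sum_{i>n_1}g_ig_i^T\Big)^{-1}\sum_{i>n_1}g_i .
\end{equation}
\end{enumerate}
An error in $\widehat f$ causes no bias, because $g_{\theta,f}$ has mean zero given $(T,Z)$ for every $f$. This is the situation studied by Klaassen (1987). A new difficulty is that $\cN_{\theta,z}$ need not vary continuously with $\theta$. The randomization in Step 2, a variant of Le Cam's discretization, deals with this.

\section{Asymptotic Properties}

\subsection{The Efficiency Bound and Its Attainment}

The conditions are listed in Appendix \ref{cond}. Let $(\theta_0,Q_0)$ be the true values. Let $L\ge0$ be a bounded, continuous, symmetric loss with convex sublevel sets. For an estimator sequence $\check\theta$ and a set $\cQ$ of nuisance laws, define
\[
\mathcal R(\cQ)=\sup_{R>0}\ \liminf_{n\to\infty}\ \sup_{|t|\le R}\ \sup_{Q\in\cQ}\
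E_{\theta_0+t/\sqrt n,\,Q}\,L\{n^{1/2}(\check\theta-\theta_0)-t\}.
\]

\begin{theorem}\label{lower}
Suppose Conditions 1 and 2 hold and $I$ is nonsingular. For $\delta>0$ let $\cQ=\{Q:|dQ/dQ_0-1|\le\delta\}$. Every estimator sequence satisfies $\mathcal R(\cQ)\ge EL\{N(0,I^{-1})\}$.
\end{theorem}

\begin{theorem}\label{upper}
Suppose Conditions 1 and 2 hold, and fix $Q_0$. For Lebesgue-almost every $\theta_0$ at which Conditions 3 and 4 hold, the estimator (\ref{est}) satisfies
\[
n^{1/2}(\widehat\theta-\theta_0)=I^{-1}n^{-1/2}\sum_{i=1}^n g_{\theta_0,f}(O_i)+o_p(1)\ \to_d\ N(0,I^{-1}).
\]
Moreover, $n^{-1}\sum_{i>n_1}g_ig_i^T\to_p I$.
\end{theorem}

Thus $\widehat\theta$ is regular and efficient, and it yields Wald intervals. It is never worse asymptotically than complete case maximum likelihood, and it is better exactly when $I_C\ne0$.

\subsection{When Censored Subjects Are Informative}

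We say that visits are \emph{continuously distributed} if, for each $k$, the law of $(\tau_1,\dots,\tau_k)$ among censored subjects with $k$ visits is absolutely continuous.

\begin{theorem}\label{dich}
Suppose Conditions 1 and 2 hold and the true mean has the form (\ref{shape}), with all $a_j\neq0$ almost surely.
\begin{enumerate}
\item[(a)] Let visits be continuously distributed. Let $\gamma$ be real analytic on $(0,\infty)$ and nonzero for large $s$, with
\begin{equation}\label{fast}
\gamma(s)\to0\quad\text{and}\quad|\gamma'(s)/\gamma(s)|\to\infty\qquad(s\to\infty).
\end{equation}
Then almost every censored record has no nonzero relation, and $I_C=0$.
\item[(b)] Let $\gamma$ be piecewise rational in $s$, or in $e^{\xi s}$ for one constant $\xi$, with finitely many pieces. Let Condition 4 hold, and let $v$ be a direction with $\dot\Sigma_v=0$. Suppose that, with positive probability, the subject is censored and the vectors $\dot\mu_v(T,Z)$ and $\partial\mu(T,Z)/\partial T$ are linearly independent. Then $v^TI_Cv>0$.
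\item[(c)] Let visits be continuously distributed, and let $\gamma$ be free of $\theta$. For each integer $r\ge0$, the shapes with $I_C=0$ form a dense $G_\delta$ subset of $C^r[0,b]$.
\end{enumerate}
\end{theorem}

Part (a) covers the normal kernel $\exp\{-\xi_2(s-\xi_1)^2\}$ of Kong et al.\ (2018), probit and Gompertz curves, and $\exp(-s^\xi)$ with $\xi>1$. It holds for any number of visits. Part (b) covers $\exp(-s)$, so the second requirement in (\ref{fast}) cannot be dropped.

The absence of relations in (a) is a property of the true law alone. Hence $I_C=0$ in every smooth parametric submodel through that law, including those of the nonparametric model of Wang, Nan and Kalbfleisch (2021). At such a law, censored subjects do not change the information bound for any root-$n$ estimable functional of the coefficient surface.

\subsection{Independent Censoring}

One might hope to recover the lost information by assuming that the censoring hazard depends only on the observed history. Condition 5 makes this assumption for $Q_0$. It also requires the early history to contain $d$ covariate values with a bounded joint density. Any $d$ is available when a nondegenerate process is recorded continuously.

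Let $\cQ_{r,\delta}$ consist of the laws obtained from $Q_0$ by multiplying the density of $V$ by a factor $A$ and the censoring hazard by a factor $B$. The factor $B$ may depend only on the current time and history. Both factors must be functions of finitely many coordinates. All partial derivatives of $A-1$ and $B-1$ of orders $0,\dots,r$ must be bounded by $\delta$. Censoring is independent under every such law.

\begin{theorem}\label{car}
Suppose Conditions 1, 2 and 5 hold, $I$ is nonsingular, and $d>8r$ for an integer $r\ge1$. For every $\delta>0$, every estimator sequence satisfies
\[
\mathcal R(\cQ_{r,\delta})\ge EL\{N(0,I^{-1})\},
\]
where $I$ is the information (\ref{info}) of the unrestricted model.
\end{theorem}

Combining this with Theorem \ref{dich}(a) gives the following.

\begin{corollary}
Under the hypotheses of Theorems \ref{dich}(a) and \ref{car}, no estimator has local minimax risk below $EL\{N(0,I_D^{-1})\}$. This is the limiting risk of complete case maximum likelihood at $(\theta_0,Q_0)$.
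\end{corollary}

A gain in this setting must therefore rest on a structural assumption, such as a Cox model or purely administrative censoring. Independence and smoothness are not enough.

\subsection{Few Observed Deaths}

Now suppose there are $n$ censored subjects and $n_D$ complete cases, where $n^{\delta_0}\le n_D=o(n)$ for some $\delta_0>0$. Complete case analysis has the rate $n_D^{-1/2}$. In this subsection $Q_0$ is the law for a censored subject.

\begin{theorem}\label{rare}
Let the mean be (\ref{shape}) with $\gamma(s)=\exp\{-\xi_2(s-\xi_1)^2\}$ and $\xi_2>0$. Suppose that $a_j=a$ is the same at all visits of a subject, that $|a|$ is bounded away from zero, and that $\Sigma(Z)$ is known. Let visits be continuously distributed, and let Conditions 1--3 and 6 hold. Put $\vartheta=(\alpha,\xi_2)$.
\begin{enumerate}
\item[(a)] For every $t$ and $\delta>0$ there are laws $Q_n$, with $dQ_n/dQ_0\to1$ uniformly, such that the data distributions under $(\theta_0,Q_0)$ and $(\theta_0+t/\sqrt n,Q_n)$ are eventually within $\delta$ in total variation. Hence no estimator of $\vartheta$ is root-$n$ consistent locally uniformly.
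\item[(b)] For every $\zeta>0$ there is an estimator with $\widehat\vartheta-\vartheta_0=O_p(n^{-1/2+\zeta})$.
\end{enumerate}
\end{theorem}

The estimator in (b) is explicit. The logarithm of the terminal effect is quadratic in time, so three visits satisfy an exact equation involving logarithms. That equation is not entire. When the visits are close together, however, a polynomial approximates it to any desired order.

\section{Examples}

In the last two examples, $r_j=(Y_j-X_j^T\alpha)/a_j$.

\paragraph{Exponential shape.}
Let $\gamma(s)=e^{-\xi s}$, let $\mathbf X$ have rows $X_j^T$, and let $e$ have entries $a_je^{\xi\tau_j}$. The mean curve is a line segment, and $e^T\Sigma^{-1}Y$ is complete and sufficient for $T$. So $g$ is the score minus its conditional mean given this statistic. If $\Sigma$ is free of $\alpha$, the $\alpha$-block of $I_C$ is
\[
E\left[(1-\Delta)\,\mathbf X^T\Big\{\Sigma^{-1}-\frac{\Sigma^{-1}ee^T\Sigma^{-1}}{e^T\Sigma^{-1}e}\Big\}\mathbf X\right].
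\]
A censored subject gives up only one of $k$ degrees of freedom. Under heavy censoring the gain can be arbitrarily large.

\paragraph{Logistic shape.}
Let $\gamma(s)=1/\{1+e^{\xi_2(s-\xi_1)}\}$. Eliminating $T$ between two visits shows that
\[
e^{\xi_2\tau_1}r_2-e^{\xi_2\tau_2}r_1-(e^{\xi_2\tau_1}-e^{\xi_2\tau_2})\Big(r_1r_2-\frac{\Sigma_{12}}{a_1a_2}\Big)
\]
has mean zero for every $T$. This estimating function uses only two moments of the errors. By Theorem \ref{dich}(a), the very similar probit curve has no counterpart to it.

\paragraph{Normal kernel with equal spacing.}
If $\tau_2-\tau_1=\tau_3-\tau_2=\rho$, then
\[
r_1r_3-\frac{\Sigma_{13}}{a_1a_3}-e^{-2\xi_2\rho^2}\Big(r_2^2-\frac{\Sigma_{22}}{a_2^2}\Big)
\]
has mean zero for every $T$, and it is informative about $\xi_2$. The assumption on visits in Theorem \ref{dich}(a) is therefore needed.

\section{Discussion}

Extrapolation and internal covariates are obstacles to one method of using censored subjects. Theorem \ref{upper} avoids both. What limits every method is the geometry of the mean curve. Shapes that are hard to tell apart in a plot can have very different information bounds. Theorem \ref{rare} also warns that a zero bound can understate the value of censored subjects when deaths are scarce.

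The results have several limits. We assume normal errors with mean zero given the whole covariate history, which is stronger than the pairwise assumption of Wang, Nan and Kalbfleisch (2021). The lower bounds remain valid in any larger model, but Theorems \ref{upper} and \ref{rare}(b) use normality. We allow visit times to depend on $T$, and knowledge that they do not could add information. Theorem \ref{upper} omits a null set of parameters, and Theorem \ref{dich} does not classify all shapes. We do not claim that the constant $8$ in Theorem \ref{car} is sharp. Theorem \ref{rare} treats the covariance as known. Finite-sample performance has not been studied.

\appendix
\section{Appendix}

\subsection{Regularity Conditions}\label{cond}

\begin{enumerate}
\item $\Theta$ is open. The functions $\mu_\theta(u,z)$ and $\Sigma_\theta(z)$ are measurable and continuously differentiable in $\theta$. They and their derivatives are bounded, $\mu_\theta$ is continuous in $u$, and the eigenvalues of $\Sigma_\theta$ are bounded away from zero.
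\item The true conditional density $f$ belongs to $\mathcal F$, where $K\ge2$ is a given integer.
\item The complete case information is positive definite. The complete case estimator has error $O_p(n_D^{-1/2})$ when computed from $n_D$ complete cases.
\item For almost every censored $z$ with $\cN_{\theta_0,z}\neq\{0\}$, the derivative $\dot\mu_{\theta_0}(u,z)$ equals a measurable function of $\mu_{\theta_0}(u,z)$ for almost every $u$.
\item No death or censoring occurs before a time $c_0>0$. Given $V$, censoring has a bounded hazard $\lambda_0(c)$ on $[c_0,T)$ that depends only on the history up to $c$. Some $d$ covariate values recorded before $c_0$ form a vector $W$ with a bounded density.
\item Let $\mathcal E_\rho$ be the event that $k\ge3$, $C\le b-c_1$, and both $\tau_2-\tau_1$ and $\tau_3-\tau_2$ lie in $[\rho,2\rho]$. For some $c_1>0$ and all small $\rho$, a censored subject has $P(\mathcal E_\rho)\le\rho^2/c_1$ and $E\{1(\mathcal E_\rho)X_1X_1^T\}\ge c_1\rho^2\,\Id$.
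\end{enumerate}

Remark: Condition 4 holds whenever the mean vector determines $T$, for example when $\gamma$ is strictly monotone. It is vacuous under Theorem \ref{dich}(a). Condition 6 allows three consecutive visits to be close together.

\subsection{Technical Lemmas}

Write $\phi(y;x)$ for the normal density with mean $x$ and covariance $\Sigma_\theta(z)$. The notation $\lesssim$ hides a constant.

\begin{lemma}\label{gauss}
Fix a censored $z$ and $\varphi\in L^2\{p_{\theta,f}(\cdot\mid z)\}$. The transform $\Phi$ is entire, and $\Phi\equiv0$ only if $\varphi=0$ almost everywhere. We have $\varphi\in\cN_{\theta,z}$ if and only if $\Phi=0$ on $\Gamma_z$. Formula (\ref{geom}) holds. Every polynomial $\Phi$ is the transform of the polynomial $\mathcal H\Phi=\exp(-\frac12\nabla^T\Sigma\nabla)\Phi$.
\end{lemma}

\begin{proof}
The means are bounded, so $p_{\theta,f}(y\mid z)\gtrsim e^{-R|y|}\phi(y;0)$ for some $R$. By the Cauchy--Schwarz inequality, $\int|\varphi(y)|e^{r|y|}\phi(y;0)\,dy<\infty$ for every $r$. Hence
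\[
\Phi(x)=e^{-x^T\Sigma^{-1}x/2}\int\varphi(y)e^{x^T\Sigma^{-1}y}\phi(y;0)\,dy
\]
is entire, and it determines $\varphi$ by uniqueness of Laplace transforms. The second claim follows from $E(\varphi\mid T=u,z)=\Phi\{\mu_\theta(u,z)\}$.

The derivative of $\phi$ in direction $v$ is $\nabla_x\phi^T\dot\mu_v+\frac12\mathrm{tr}(\dot\Sigma_v\nabla_x^2\phi)$. So the conditional expectation in the numerator of (\ref{geom}) equals $E(\varphi\,v^TS\mid Z)$, and the supremum is the squared norm of the projection of $v^TS$. Finally, the transform acts on polynomials as $\exp(\frac12\nabla^T\Sigma\nabla)$, whose inverse is $\mathcal H$.
\end{proof}

\begin{lemma}\label{unique}
Let $\gamma$ satisfy (\ref{fast}). For almost every $\tau\in[0,b]^k$, no nonzero entire function $F$ satisfies $F\{\gamma(u-\tau_1),\dots,\gamma(u-\tau_k)\}=0$ for all large $u$.
\end{lemma}

\begin{proof}
Put $\psi=-\log|\gamma|$. Then $\psi\to\infty$ and $|\psi'|\to\infty$, so $\psi'\to+\infty$. Choose $u_l\to\infty$ with $\psi'\ge l^3$ on $[u_l-b,\infty)$.

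Take $\kappa\in\mathbb Z^k$ with some $\kappa_j\ne0$. The sum $\sum_i\kappa_i\psi(u_l-\tau_i)$ is monotone in $\tau_j$, with slope at least $l^3$ in absolute value. The set of $\tau$ where it lies in $[-l,l]$ thus has measure at most $2b^{k-1}l^{-2}$. By the Borel--Cantelli lemma, for almost every $\tau$,
\begin{equation}\label{sep}
\big|\log|y_l^{\kappa}|\big|\to\infty\quad\text{for every }\kappa\in\mathbb Z^k\setminus\{0\},
\end{equation}
where $y_l=\{\gamma(u_l-\tau_j)\}_{j\le k}\to0$ and $y^\kappa=\prod_jy_j^{\kappa_j}$.

Fix such a $\tau$, and let $F\not\equiv0$ be entire. The exponents in its Taylor series at zero have finitely many minimal elements $\nu_1,\dots,\nu_J$ in the coordinatewise order, by Dickson's lemma. Assign each exponent to a minimal element below it. This gives $F(y)=\sum_iy^{\nu_i}F_i(y)$, with each $F_i$ entire and $F_i(0)\ne0$.

Along a subsequence, one index, say $i=1$, maximizes $|y_l^{\nu_i}|$. By (\ref{sep}), $y_l^{\nu_i-\nu_1}\to0$ for all $i\ne1$ along this subsequence. Hence $F(y_l)/y_l^{\nu_1}\to F_1(0)\neq0$.
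\end{proof}

\begin{lemma}\label{cont}
Assume Conditions 1 and 2, and let $Q_Z$ be the law of $Z$. For almost every $\theta_0$ at which Condition 4 holds, there is a function $D\ge0$ with the following properties.
\begin{enumerate}
\item[(i)] $\int_{|t|\le R}D(\theta_0+t/\sqrt n)\,dt\to0$ for every $R$.
\item[(ii)] Let $\theta_n\to\theta_0$ with $D(\theta_n)\to0$. Let $f^{(n)}\in\mathcal F$ satisfy $p_{\theta_0,f^{(n)}}\to p_{\theta_0,f}$ in $L^1(dy\,dQ_Z)$. Then
\[
g_{\theta_n,f^{(n)}}\,p_{\theta_n,f}^{1/2}\to g_{\theta_0,f}\,p_{\theta_0,f}^{1/2}\quad\text{in }L^2(dy\,dQ_Z).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Condition 1 handles complete cases, so take $z$ censored. Let $p^0_\theta$ be the mixture with uniform $f$. Multiplication by $(p_\theta^0)^{1/2}$ maps $\cN_{\theta,z}$ onto the orthogonal complement in $L^2(\mathbb R^k)$ of the functions $\phi\{\cdot\,;\mu_\theta(u,z)\}/(p^0_\theta)^{1/2}$, $c\le u\le b$. These are continuous in $u$, so countably many suffice. The Gram--Schmidt process then shows that the projection $P=P_{\theta,z}$ onto this complement is measurable in $(\theta,z)$.

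Let $M$ denote multiplication by $p_{\theta,f}/p^0_\theta\in[1/K,K]$. The normal equations for $g$ give
\begin{equation}\label{normal}
g_{\theta,f}\,(p_\theta^0)^{1/2}=(PMP+\Id-P)^{-1}P\{\dot p_{\theta,f}/(p^0_\theta)^{1/2}\}.
\end{equation}
The inverse has norm at most $K$, and $|\dot p_{\theta,f}|\lesssim(1+|y|^2)p^0_\theta$. So (\ref{normal}) is uniformly bounded in $L^2(\mathbb R^k)$. It also provides versions of $g$ that are jointly measurable in $(\theta,y,z)$.

Let $(e_l)$ be an orthonormal basis of $L^2(\mathbb R^k)$ for each $k$, and set
\[
D(\theta)=\sum_l2^{-l}\int\|(P_{\theta,z}-P_{\theta_0,z})e_l\|\,dQ_Z(z),
\]
integrating over censored records. Property (i) holds for almost every $\theta_0$ by the Lebesgue differentiation theorem for functions with values in a separable Banach space.

For (ii), pass to a subsequence along which, for almost every $z$, $P_{\theta_n,z}\to P_{\theta_0,z}$ strongly and $p_{\theta_0,f^{(n)}}(\cdot\mid z)\to p_{\theta_0,f}(\cdot\mid z)$ in $L^1$. Fix such a $z$. Any subsequence has a further one along which $f^{(n)}(\cdot\mid z)$ converges weakly in $L^2[0,1]$, say to $f^*$. Along it, $M$ converges strongly and the term in braces in (\ref{normal}) converges in $L^2$. The inverses are uniformly bounded, so (\ref{normal}) converges to its value at $(\theta_0,f^*)$.

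Now $p_{\theta_0,f^*}=p_{\theta_0,f}$ at this $z$. By uniqueness of normal deconvolution, $f^*$ and $f$ give the same law to $\mu_{\theta_0}(T,z)$. Either $P_{\theta_0,z}=0$, or Condition 4 yields $\dot p_{\theta_0,f^*}=\dot p_{\theta_0,f}$. In both cases the limit is the value of (\ref{normal}) at $(\theta_0,f)$.

Multiply by the bounded, pointwise convergent factor $(p_{\theta_n,f}/p^0_{\theta_n})^{1/2}$. Dominated convergence in $z$ completes the proof.
\end{proof}

\subsection{Proofs of the Theorems}

We use two standard facts. First, observing a function of the data preserves differentiability in quadratic mean and replaces the score by its conditional expectation (van der Vaart, 1998, Section 25.5). Second, in a locally asymptotically normal sequence of experiments with nonsingular information $J$, the local minimax risk is at least $EL\{N(0,J^{-1})\}$ (van der Vaart and Wellner, 1996, Theorem 3.11.5).

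\subsubsection{Proof of Theorem \ref{lower}: The Lower Bound}

Let $h(V,C)\in\mathbb R^q$ be bounded with mean zero. Consider laws with
\begin{equation}\label{path}
dQ_{n,t}/dQ_0=1-n^{-1/2}t^Th+o(n^{-1/2})\quad\text{uniformly}.
\end{equation}
The experiments $(\theta_0+t/\sqrt n,Q_{n,t})$ are locally asymptotically normal, with score $S-E(h\mid O)$. Let $J_h$ be the covariance of this score.

A mean-zero function $\varphi(O)$ is orthogonal to all $E(h\mid O)$ if and only if $E(\varphi\mid V,C)=0$. By Condition 2 and continuity in $u$, this means $\varphi(\cdot,z)\in\cN_{\theta_0,z}$ for almost every $z$. Hence $g$ is the residual of $S$ after projection onto the closure of the functions $E(h\mid O)$.

It follows that $J_h\ge I$. Moreover, $J_h\to I$ along a sequence drawn from any $L^2$-dense class of functions $h$. The risk is at least $EL\{N(0,J_h^{-1})\}$ for each $h$, and the theorem follows. \qed

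\subsubsection{Proof of Theorem \ref{upper}: Efficiency of the Estimator}

\emph{Consistency of $\widehat f$.} We have $|\log(p_{\theta,f_l}/p_{\theta,f})|\le2\log K$ and $|S_{\theta,f_l}|\lesssim1+|y|^2$. The second bound shows that replacing the initial estimate by $\theta_0$ changes all average log likelihoods by $o_p(1)$, uniformly in $l$. By the first bound, Hoeffding's inequality and a union bound, the average log likelihood ratios converge to their means uniformly over $l\le n_1$.

So the Kullback--Leibler divergence of $p_{\theta_0,\widehat f}$ from $p_{\theta_0,f}$ is at most the minimum over $l\le n_1$, plus $o_p(1)$. That minimum tends to zero because the $f_l$ are dense. Thus $p_{\theta_0,\widehat f}\to p_{\theta_0,f}$ in $L^1(dy\,dQ_Z)$, in probability.

\emph{Deterministic sequences.} Let $\theta_n=\theta_0+t/\sqrt n$ and $f^{(n)}$ be as in Lemma \ref{cont}(ii). Write $p_n=p_{\theta_n,f}$, $p=p_{\theta_0,f}$ and $g=g_{\theta_0,f}$. Put $g_n=g_{\theta_n,f^{(n)}}1(|y|\le\log n)$.

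The event $|Y|>\log n$ has probability $o(n^{-2})$ under both $p_n$ and $p$. With probability tending to one, the truncation therefore affects no observation. On the complementary event, $p_n/p\to1$ uniformly. The lemma gives $g_np_n^{1/2}\to gp^{1/2}$ and $g_np^{1/2}\to gp^{1/2}$ in $L^2$.

The untruncated function has mean zero under $p_n$, so $\int g_np_n=o(n^{-1})$ by the Cauchy--Schwarz inequality. Differentiability in quadratic mean now gives
\[
n^{1/2}\int g_np=-\int g_n(p_n^{1/2}+p^{1/2})\,n^{1/2}(p_n^{1/2}-p^{1/2})+o(1)\to-E(gS^T)t=-It .
\]
Together with $E|g_n-g|^2\to0$, this yields
\begin{equation}\label{expand}
n^{-1/2}\sum_{i>n_1}g_n(O_i)=n^{-1/2}\sum_{i=1}^ng(O_i)-It+o_p(1),\qquad
n^{-1}\sum_{i>n_1}g_ng_n^T(O_i)\to_pI .
\end{equation}

\emph{Random arguments.} Let $\mathcal E_n(t)$ be the event that a remainder in (\ref{expand}), computed with $g_{\theta_0+t/\sqrt n,\widehat f}$, exceeds a fixed tolerance. Every subsequence has a further one along which $p_{\theta_0,\widehat f}$ converges almost surely and $D(\theta_0+t/\sqrt n)\to0$ for almost every $t$. Conditioning on the first $n_1$ subjects and applying (\ref{expand}), we obtain $\int_{|t|\le R}P\{\mathcal E_n(t)\}\,dt\to0$.

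The variable $\widetilde t=n^{1/2}(\widetilde\theta-\theta_0)$ is tight. Given the data, it has a density bounded by one. Hence
\[
P\{\mathcal E_n(\widetilde t)\}\le P(|\widetilde t|>R)+\int_{|t|\le R}P\{\mathcal E_n(t)\}\,dt .
\]
Letting $n\to\infty$ and then $R\to\infty$ shows that (\ref{expand}) holds at $(\widetilde t,\widehat f)$. Substitution in (\ref{est}) proves the theorem. \qed

\subsubsection{Proof of Theorem \ref{dich}: The Role of the Shape}

(a) Let $\Phi$ be a relation for a record whose visit times avoid the null set of Lemma \ref{unique}. Define the entire function $F(y)=\Phi\{(X_j^T\alpha+a_jy_j)_{j\le k}\}$. The map $u\mapsto F\{(\gamma(u-\tau_j))_{j\le k}\}$ is real analytic on $(\tau_k,\infty)$ and vanishes on $(c,b)$. It therefore vanishes for all large $u$. Lemma \ref{unique} gives $F\equiv0$, and hence $\Phi\equiv0$ because all $a_j\ne0$. By Lemma \ref{gauss}, $\cN_{\theta_0,z}=\{0\}$.

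(b) Fix a censored $z$ for which the two vectors are independent on a set of $u$ of positive measure. The curve $\Gamma_z$ is a finite union of rational arcs, so its Zariski closure has dimension one. At all but finitely many of its points, the gradients of the polynomials vanishing on it span a space of dimension $k-1$ (Bochnak et al., 1998, Section 3.3). Where $\partial\mu/\partial u\neq0$, this space is the orthogonal complement of $\partial\mu/\partial u$. Among such $u$, those mapped to the exceptional points form a null set.

The ideal of the curve is finitely generated. So there is a polynomial relation $\Phi$ for which $\nabla\Phi(\mu)^T\dot\mu_v$ is nonzero on a set of $u$ of positive measure. By Condition 4, this quantity is a function of $\mu$.

Polynomials are dense in $L^2$ of the compactly supported law of $\mu(T,z)$. Hence some polynomial $\Psi$ has $E\{\Psi(\mu)\nabla\Phi(\mu)^T\dot\mu_v\mid z\}\ne0$. The product $\Psi\Phi$ is a relation, and its gradient on the curve is $\Psi\nabla\Phi$. The supremum in (\ref{geom}) is thus positive at $z$. Such records have positive probability.

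(c) Let $\dot\ell$ be the score when $T$ is known. By the proof of Theorem \ref{lower},
\[
\mathrm{tr}\,I_C=\inf_hE\big[(1-\Delta)\,|E(\dot\ell-h\mid O)|^2\big],
\]
where the infimum is over bounded functions $h(T,Z)$. For fixed $h$, the expectation is continuous in $\gamma\in C^r[0,b]$ by dominated convergence. So $\mathrm{tr}\,I_C$ is upper semicontinuous, and its zero set is a $G_\delta$. By (a), this set contains $\Psi(s)e^{-s^2}$ for every nonzero polynomial $\Psi$. These functions are dense in $C^r[0,b]$. \qed

\subsubsection{Proof of Theorem \ref{car}: Independent Censoring}

We show that the paths (\ref{path}) are statistically indistinguishable from mixtures of laws in $\cQ_{r,\delta}$.

\emph{A dense class of directions.} Define the censoring martingale
\[
\mathbb M(c)=1(C\le c,\,C<T)-\int_0^{c\wedge C\wedge T}\lambda_0(c')\,dc' .
\]
Every square integrable function of $(V,T\wedge C,\Delta)$ with mean zero given $V$ has the form $\int\kappa(c,V)\,d\mathbb M(c)$. Its second moment is $E\int_0^{C\wedge T}\kappa^2\lambda_0$ (Efron and Johnstone, 1990). Therefore the functions
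\[
h=h_0(V)+\sum_{l=1}^Jh_l(V)\int\kappa_l(c)\,d\mathbb M(c)
\]
are dense among mean-zero functions of these variables. Here $Eh_0=0$, and the $h_l$ and $\kappa_l$ are smooth functions of finitely many coordinates, bounded together with their derivatives. Fix such an $h$ and a vector $t$.

\emph{The perturbation.} Take a smooth compactly supported $\chi$ with $\sum_{i\in\mathbb Z^d}\chi(w-i)^2=1$. For independent uniform signs $\sigma=(\sigma_{l,i})$, put
\[
\omega_l(w)=\sum_i\sigma_{l,i}\,\chi(w/\rho-i).
\]
Then $E_\sigma\omega_l=0$ and $E_\sigma\omega_l(w)\omega_{l'}(w)=1(l=l')$. Choose $\rho=n^{-\kappa}$ with $2/d<\kappa<1/(4r)$, which is possible because $d>8r$. Let $\epsilon_1=n^{-1/4}\log n$ and $\epsilon_2=n^{-1/4}/\log n$. Define
\[
A_\sigma=1-n^{-1/2}t^Th_0-\epsilon_1\sum_l\omega_l(W)\,t^Th_l,\qquad
B_\sigma=1+\epsilon_2\sum_l\omega_l(W)\,\kappa_l(c),
\]
and let $N_\sigma=E_{Q_0}A_\sigma$. Let $Q_\sigma$ be the law with factors $A_\sigma/N_\sigma$ and $B_\sigma$. Since $\epsilon_1\rho^{-r}\to0$, every $Q_\sigma$ lies in $\cQ_{r,\delta}$ for large $n$.

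We have $dQ_\sigma/dQ_0=\Lambda_\sigma/N_\sigma$, where
\[
\Lambda_\sigma=A_\sigma\,B_\sigma(C)^{1-\Delta}\exp\Big\{-\int_0^{C\wedge T}(B_\sigma-1)\lambda_0\Big\}
=A_\sigma\Big\{1+\epsilon_2\sum_l\omega_l\int\kappa_l\,d\mathbb M+O(\epsilon_2^2)\Big\}.
\]
Now $\epsilon_1\epsilon_2=n^{-1/2}$ and $\epsilon_2^2=o(n^{-1/2})$. So $E_\sigma\Lambda_\sigma$ is the density of a probability law $Q_{n,t}$ that satisfies (\ref{path}).

\emph{The normalization is negligible.} Write $N_\sigma=1-\epsilon_1\sum_{l,i}\sigma_{l,i}\pi_{l,i}$, where $\pi_{l,i}=E\{\chi(W/\rho-i)t^Th_l\}$. The density of $W$ is bounded, so $\sum\pi_{l,i}^2=O(\rho^d)$. Hence
\[
E_\sigma N_\sigma^{2n}\le E_\sigma e^{2n(N_\sigma-1)}\le\exp\Big(2n^2\epsilon_1^2\sum\pi_{l,i}^2\Big)\to1 .
\]
Also $E_\sigma N_\sigma^n\ge1$ by Jensen's inequality. Thus $E_\sigma|N_\sigma^n-1|\to0$. The mixture $E_\sigma Q_\sigma^n$ is therefore within $o(1)$ in total variation of the measure with density $E_\sigma\prod_{i=1}^n\Lambda_\sigma(V_i,C_i)$.

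\emph{The mixture is nearly a product.} Suppose no two of the $n$ vectors $W_i$ lie in the support of the same function $\chi(\cdot/\rho-i')$. The subjects then involve disjoint sets of signs, and the last density equals that of $Q_{n,t}^n$. Under $Q_{n,t}^n$ this event fails with probability $O(n^2\rho^d)\to0$. Both measures have total mass $1+o(1)$, so $\|E_\sigma Q_\sigma^n-Q_{n,t}^n\|\to0$.

The same bound holds for the observed data, because the law of $Y$ given $(V,C)$ does not depend on $\sigma$. As $L$ is bounded, the maximal risk over $\cQ_{r,\delta}$ at $\theta_0+t/\sqrt n$ is at least the risk under $Q_{n,t}$, minus $o(1)$. The proof of Theorem \ref{lower} now applies. \qed

\subsubsection{Proof of Theorem \ref{rare}: Few Observed Deaths}

(a) Apply the proof of Theorem \ref{lower} to the law of a censored subject. Its information is zero by Theorem \ref{dich}(a), so $J_h$ can be made arbitrarily small. Along (\ref{path}), the squared Hellinger distance for the $n$ censored subjects is at most $t^TJ_ht/4+o(1)$. The complete cases add $O(n_D/n)\to0$.

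(b) Choose $\kappa>0$ with $5\kappa<\min(\zeta,\delta_0/2,1/2)$, and an integer $J\ge4+1/(2\kappa)$. Put $\rho=n^{-\kappa}$. Constants below may depend on $J$.

\emph{An approximate relation.} On $\mathcal E_\rho$, let $w_1,w_2,w_3$ be the weights of the second divided difference at $\tau_1,\tau_2,\tau_3$. They satisfy $|w_j|\asymp\rho^{-2}$ and
\[
\sum_jw_j=\sum_jw_j\tau_j=0,\qquad\sum_jw_j\tau_j^2=1 .
\]
Let $\mathrm{Log}_J$ be the Taylor polynomial of degree $J$ of the logarithm at $1$. With $y_j=x_j-X_j^T\alpha$, set
\[
\Phi_\vartheta(x)=y_1^J\Big\{\xi_2+\sum_{j=2}^3w_j\,\mathrm{Log}_J(y_j/y_1)\Big\}.
\]
This is a polynomial in $(x,\vartheta)$ with coefficients of order $\rho^{-2}$. Define
\[
G_n(\vartheta)=\frac1{n\rho^2}\sum_{i:\,\Delta_i=0}1(\mathcal E_{\rho,i})\,\mathcal H(\Phi_\vartheta^2)(Y_i).
\]
Let $\widehat\vartheta$ minimize $G_n$ over the closed ball of radius $\rho^5$ around the complete case estimate.

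By Lemma \ref{gauss}, $G=EG_n$ equals $\rho^{-2}E\{1(\mathcal E_\rho)\Phi_\vartheta(\mu)^2\}$, where $\mu$ is the true mean vector. Both $G$ and $G_n$ are polynomials in $\vartheta$ of fixed degree. By Condition 6, the coefficients of $G$ are $O(\rho^{-4})$ and those of $G_n-G$ are $O_p(\rho^{-5}n^{-1/2})$.

At $x=\mu$ and $\vartheta=\vartheta_0$ we have $y_j=a\gamma(T-\tau_j)$. This is bounded away from zero, and $y_j/y_1=1+O(\rho)$. Also $\sum_{j=2}^3w_j\log(y_j/y_1)=-\xi_2$ exactly. Taylor's theorem gives
\begin{equation}\label{approx}
\Phi=O(\rho^{J-1}),\qquad
(v,v_0)^T\nabla_\vartheta\Phi=y_1^J\Big\{v_0-\sum_{j=1}^3w_jX_j^Tv/y_j\Big\}+O(\rho^{J-2})
\end{equation}
for every unit vector $(v,v_0)$. In particular, $\nabla G(\vartheta_0)=O(\rho^{J-3})$.

\emph{Curvature.} Let $F(u,t)=1/\gamma(u-t)$ and $c_j=w_jX_j^Tv/a$. Let $F_0(u),F_1(u),F_2(u)$ be the divided differences of $F(u,\cdot)$ of orders $0,1,2$ at the three visits. The sum in (\ref{approx}) equals $\sum_jc_jF(T,\tau_j)=\sum_{l=0}^2c_l'F_l(T)$, where
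\[
c_0'=c_1+c_2+c_3,\quad c_1'=c_2(\tau_2-\tau_1)+c_3(\tau_3-\tau_1),\quad c_2'=c_3(\tau_3-\tau_1)(\tau_3-\tau_2).
\]
Inverting this triangular system gives $|c'|\gtrsim\rho^2|c|\gtrsim|X_1^Tv|$.

As $\rho\to0$, $F_l$ is uniformly close to $\partial_t^lF(\cdot,\tau_1)/l!$. This derivative is $F(\cdot,\tau_1)$ times a polynomial of exact degree $l$. Since $\xi_2>0$, the three derivatives and the constant function are linearly independent on every interval. On $\mathcal E_\rho$ the length of $[C,b]$ is bounded below. By compactness in $(\tau_1,C)$ and Condition 2, the conditional Gram matrix of $1,F_0(T),F_1(T),F_2(T)$ given $Z$ has eigenvalues bounded away from zero. Thus, on $\mathcal E_\rho$,
\[
E\big[\{(v,v_0)^T\nabla_\vartheta\Phi\}^2\mid Z\big]\gtrsim v_0^2+(X_1^Tv)^2-O(\rho^{2J-4}).
\]
We also have $\Phi\,\nabla_\vartheta^2\Phi=O(\rho^{J-3})$. Since $X$ is bounded, Condition 6 implies $P(\mathcal E_\rho)\asymp\rho^2$. It follows that $\nabla^2G(\vartheta_0)\gtrsim\Id$ for large $n$.

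\emph{Conclusion.} The third derivatives of $G$ are $O(\rho^{-4})$, and $\rho^{-5}n^{-1/2}\to0$. With probability tending to one, $\nabla^2G_n\gtrsim\Id$ throughout the ball of radius $2\rho^5$ around $\vartheta_0$. The complete case estimate has error $o_p(\rho^5)$. So, with probability tending to one, the search region contains $\vartheta_0$ and lies in that ball. Strong convexity and $G_n(\widehat\vartheta)\le G_n(\vartheta_0)$ give
\[
|\widehat\vartheta-\vartheta_0|\lesssim|\nabla G_n(\vartheta_0)|=O_p(\rho^{J-3}+\rho^{-5}n^{-1/2})=O_p(n^{-1/2+\zeta}). \qed
\]

\section*{References}
\begingroup\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Ashner, M. C. and Garcia, T. P. (2023). Exploring the validity of the complete case analysis for regression models with a right-censored covariate. arXiv:2303.16119.

Bochnak, J., Coste, M. and Roy, M.-F. (1998). \emph{Real Algebraic Geometry}. Springer.

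Bonhomme, S. (2012). Functional differencing. \emph{Econometrica} 80, 1337--1385.

Chamberlain, G. (2010). Binary response models for panel data: identification and information. \emph{Econometrica} 78, 159--168.

Chan, K. C. G. and Wang, M.-C. (2010). Backward estimation of stochastic processes with failure events as time origins. \emph{Annals of Applied Statistics} 4, 1602--1620.

Dempsey, W. and McCullagh, P. (2018). Survival models and health sequences. \emph{Lifetime Data Analysis} 24, 550--584.

Efron, B. and Johnstone, I. M. (1990). Fisher's information in terms of the hazard rate. \emph{Annals of Statistics} 18, 38--62.

Klaassen, C. A. J. (1987). Consistent estimation of the influence function of locally asymptotically linear estimators. \emph{Annals of Statistics} 15, 1548--1562.

Kong, S., Nan, B., Kalbfleisch, J. D., Saran, R. and Hirth, R. (2018). Conditional modeling of longitudinal data with terminal event. \emph{Journal of the American Statistical Association} 113, 357--368.

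Kukush, A., Markovsky, I. and Van Huffel, S. (2004). Consistent estimation in an implicit quadratic measurement error model. \emph{Computational Statistics and Data Analysis} 47, 123--147.

Lee, S., Richardson, B. D., Ma, Y., Marder, K. S. and Garcia, T. P. (2024). Robust and efficient estimation in the presence of a randomly censored covariate. arXiv:2409.07795.

Li, Z., Tosteson, T. D. and Bakitas, M. A. (2013). Joint modeling quality of life and survival using a terminal decline model in palliative care studies. \emph{Statistics in Medicine} 32, 1394--1406.

Robins, J. M. and Ritov, Y. (1997). Toward a curse of dimensionality appropriate (CODA) asymptotic theory for semi-parametric models. \emph{Statistics in Medicine} 16, 285--319.

Robins, J., Tchetgen Tchetgen, E., Li, L. and van der Vaart, A. (2009). Semiparametric minimax rates. \emph{Electronic Journal of Statistics} 3, 1305--1321.

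Stefanski, L. A. (1989). Unbiased estimation of a nonlinear function of a normal mean with application to measurement error models. \emph{Communications in Statistics, Theory and Methods} 18, 4335--4358.

Tsiatis, A. A. and Ma, Y. (2004). Locally efficient semiparametric estimators for functional measurement error models. \emph{Biometrika} 91, 835--848.

van der Vaart, A. W. (1998). \emph{Asymptotic Statistics}. Cambridge University Press.

van der Vaart, A. W. and Wellner, J. A. (1996). \emph{Weak Convergence and Empirical Processes}. Springer.

Wang, Y., Nan, B. and Kalbfleisch, J. D. (2021). Kernel estimation of bivariate time-varying coefficient model for longitudinal data with terminal event. arXiv:2111.04938.

Zhang, Z., Ma, Y., Marder, K. and Garcia, T. P. (2025). Super doubly robust and efficient estimator for informative covariate censoring. Preprint.

\endgroup
\end{document}
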